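\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\calr}{\mathcal R}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\inc}{\operatorname{inc}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pt}{\mathrm{pt}}

\title{A stratified Lefschetz fixed point theorem for proper cocompact
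$G$-manifolds and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a Lie group $G$ act properly and cocompactly on a smooth manifold $M$,
and let $f$ be a continuous $G$-self-map of $M$. We define a stratified
Lefschetz class of $f$ from a cell structure and prove that it is the sum of
local contributions of the fixed orbits. The equivariant Lefschetz fixed
point theorem of L\"uck and Rosenberg is a homomorphic image of this
identity. If no stratum of $G\backslash M$ has dimension one or two, the
identity is the only constraint on the local data. It then determines which
finite sets of orbits occur as fixed sets in the $G$-homotopy class of $f$,
and hence the least number of fixed orbits. No gap hypothesis is needed.
Both excluded dimensions are true exceptions, and for arbitrary $M$ we
reduce the problem to the strata of dimension at most two.
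\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

For a self-map $f$ of a compact manifold with isolated fixed points, the
Lefschetz--Hopf theorem equates an alternating sum of traces on cellular
chains with the sum of the fixed point indices. Reidemeister and Wecken
sorted both sides by fixed point classes. In dimension at least three the
refined identity is sharp: its number of non-zero coefficients is the least
number of fixed points in the homotopy class of $f$ \cite{Wecken}.

L\"uck and Rosenberg \cite[Theorem 0.2]{LR} proved an equivariant form of
the unrefined identity. In their theorem $G$ is discrete, $M$ is a proper
cocompact $G$-manifold, and $f$ is a smooth $G$-map whose fixed points are
non-degenerate and lie in the interior. Weber \cite{Weber1} refined it by the
fundamental groups of the sets $M^H$. She showed in \cite{Weber2} that her
class determines the least number of orbits of fixed points under the
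\emph{gap hypothesis}. This asks that the components of $M^H$ have dimension
at least three and that the points of larger isotropy have codimension at
least two in them. A single reflection violates it, and without it the class
may vanish although fixed points are unavoidable.

Our aim is an identity which holds for all Lie groups and all continuous
maps, and which stays sharp when the gap hypothesis fails. Throughout, $G$
is a Lie group, not necessarily compact or connected, $M$ is a smooth proper
cocompact $G$-manifold, possibly with boundary, and $f\colon M\to M$ is a
continuous $G$-map. Let $\pi\colon M\to Q=G\backslash M$ be the projection.
The \emph{strata} are the connected components of the subsets of $Q$ of
constant orbit type. Their dimensions are always measured in $Q$. An orbit
$O$ is \emph{fixed} if $f(O)=O$, and \emph{pointwise fixed} if $f|_O=\id$.

In Section \ref{sec:classes} we define a partially ordered set $\calr(f)$ of
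\emph{stratified Reidemeister classes}. Each class lies over a stratum, and
each fixed orbit $O$ has a class $[O]$. A subset $\calr^{\pt}(f)$ records
fixed points rather than fixed orbits.

\begin{theorem}[Stratified Lefschetz fixed point theorem]\label{the:main}
The \emph{stratified Lefschetz class} $\Lambda(f)\in\zz[\calr(f)]$, defined by
cellular incidence numbers, is independent of the cell structure and
invariant under $G$-homotopy. If $U_1,\dots,U_k$ are disjoint open subsets
of $Q$ which together contain all fixed orbits, then
\[
\Lambda(f)=\sum_{j=1}^k\Lambda_{\loc}(f,U_j),
\]
where $\Lambda_{\loc}$ is the \emph{local class} of Definition
\ref{def:local}. The local class $\Lambda_{\loc}(f,O)$ of an isolated fixed
orbit is a linear combination of classes $\beta\ge[O]$.
\end{theorem}

Proposition \ref{pro:formula} computes the local class of a hyperbolic fixed
orbit, and of a non-degenerate fixed point, from the differential of $f$.

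\begin{theorem}[The converse]\label{the:converse}\leavevmode
\begin{enumerate}
\item Suppose that no stratum has dimension two. Then $f$ is $G$-homotopic
to a map without fixed orbits if and only if $\Lambda(f)=0$.
\item Suppose that no stratum has dimension one or two. Let $O_1,\dots,O_k$
be isolated fixed orbits in the interior of $M$. Then $f$ is $G$-homotopic,
relative to a neighborhood of these orbits, to a map with no other fixed
orbit if and only if $\Lambda(f)=\sum_i\Lambda_{\loc}(f,O_i)$.
\end{enumerate}
\end{theorem}

Call a class \emph{essential} if its coefficient in $\Lambda(f)$ is not
zero. A set of classes \emph{covers} if every essential class is $\ge$ one of
its members. Let $N(f)$ be the least size of a covering set.

A \emph{configuration} is a finite family $(O_i,\alpha_i)$, where the $O_i$
are distinct orbits in the interior of $M$ and $\alpha_i\in\calr(f)$ lies over
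the stratum of $O_i$. It is \emph{realized over} a closed union of strata $Y$
if $f\colon\pi^{-1}(Y)\to M$ is $G$-homotopic to a map whose fixed orbits are
exactly the $O_i\in Y$, with classes $\alpha_i$. Let $L$ be the union of the
strata of dimension at most two.

\begin{theorem}[Equivariant Wecken theorem]\label{the:wecken}\leavevmode
\begin{enumerate}
\item For arbitrary $M$, a configuration is realized over $Q$ if and only
if its classes cover and it is realized over $L$.
\item If no stratum has dimension one or two, every configuration whose
classes cover is realized over $Q$. The least number of fixed orbits in the
$G$-homotopy class of $f$ is then $N(f)$.
\end{enumerate}
\end{theorem}

Each of the three theorems also has a \textbf{pointwise version}, which we
prove at the same time. Replace ``fixed orbit'' by ``pointwise fixed orbit'',
$\calr(f)$ by $\calr^{\pt}(f)$, and $\Lambda$, $\Lambda_{\loc}$ by their
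projections $\Lambda^{\pt}$, $\Lambda^{\pt}_{\loc}$ to $\zz[\calr^{\pt}(f)]$.
In the dimension hypotheses and in $L$, count only the strata whose isotropy
groups have discrete Weyl group. The pointwise version of Theorem
\ref{the:main} implies the theorem of L\"uck and Rosenberg
(Remark \ref{rem:LR}), and it is strictly finer than both theirs and Weber's
(Example \ref{exa:walls}).

The dimension hypotheses cannot be removed. Already for trivial $G$, every
compact surface of negative Euler characteristic has a self-map with Nielsen
number zero which is not homotopic to a fixed point free map \cite{Jiang}.
In Example \ref{exa:one} a one-dimensional stratum forces more than $N(f)$
orbits of fixed points. We give no algebraic criterion for realization over
two-dimensional strata. Theorem \ref{the:wecken}(a) says that the strata of
dimension at most two are the only source of further obstructions.

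The closest earlier work besides \cite{LR,Weber1,Weber2} concerns compact
groups. Converse theorems under the gap hypothesis are due to Fadell and
Wong \cite{FW} and, for finite groups, to Klein and Williams \cite{KW}; see
also \cite{Ponto,Kucuk}. Wong \cite{Wong} computed least numbers of orbits of
fixed points under that hypothesis, and the definition of $N(f)$ by covering
sets is modeled on his. Ferrario \cite{Ferrario1} constructed an equivariant
fixed point index which is finer than the equivariant Nielsen numbers, and
proved a Lefschetz property and a converse for it under weaker assumptions.
His index is the precursor of $\Lambda^{\pt}_{\loc}$, and we claim no novelty
for the pointwise version of Theorem \ref{the:converse}(a) when $G$ is
compact. Invariants counting fixed orbits of compact groups appear in
\cite{LL,Dzedzej,Wruck}. To our knowledge the remaining assertions of the
three theorems go beyond the literature. In particular, we know of no
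earlier form of Theorem \ref{the:wecken} without a gap hypothesis, even for
finite groups.

Several tools are borrowed. Approximation by taut maps is a standard device
of the subject (see \cite{Ferrario1}). Classes defined by paths which avoid a
subspace go back to Zhao \cite{Zhao}, and an equivariant degree indexed by
components of strata occurs in \cite{Bart}. Absorbing fixed points into a
subspace is an idea of Schirmer \cite{Schirmer}. The cancellation argument
is the obstruction-theoretic form of Wecken's method \cite{FH}.

The sections are:
\\[1mm]
\begin{tabular}{ll}
\ref{sec:classes}. & The stratified Reidemeister classes\\
\ref{sec:global}. & The stratified Lefschetz class\\
\ref{sec:local}. & The local stratified Lefschetz class\\
\ref{sec:proof}. & The proof of the stratified Lefschetz fixed point theorem\\
\ref{sec:construct}. & Constructing equivariant maps with given fixed orbits\\
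\ref{sec:examples}. & Walls and one-dimensional strata
\end{tabular}

\section{The stratified Reidemeister classes}\label{sec:classes}

\begin{notation}
For a compact subgroup $H$, let $W\!H=N\!H/H$ be the Weyl group, $M^H$ the
fixed set, and $M_H$ the set of points with isotropy group exactly $H$. Let
$M^{>(H)}$ be the closed set of points whose isotropy group properly
contains a conjugate of $H$. We write $\bar f$ for the map induced on $Q$,
and $M^\circ$ for the interior of $M$. We fix an invariant Riemannian metric
which is a product near $\partial M$.
\end{notation}

By Illman \cite{Illman}, $M$ has the structure of a finite
$G$-$CW$-complex. Each open cell lies over one stratum. So there are finitely
many strata, and closed unions of strata correspond to subcomplexes. We use
the equivariant homotopy extension property of subcomplexes, orbits and
closed tubes without further comment.

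Let $x\in M$ and $K=G_x$. The slice theorem \cite{Palais} gives a
$K$-embedding $\sigma\colon V\to M$ with $\sigma(0)=x$ which induces an open
embedding $G\times_KV\to M$. Here $V$ is an orthogonal $K$-representation
or, if $x\in\partial M$, the product of one with $[0,\infty)$. It follows
that a stratum $S$ of type $H$ is a smooth manifold, that it is open in
$\pi(M^H)$, and that $M_H$ is a principal $W\!H$-bundle over it. Also
$\overline S-S$ is contained in strata of smaller dimension.

For $H\subseteq K$, the Lie algebra $(\mathfrak g/\mathfrak h)^H$ of $W\!H$
maps onto $(\mathfrak g/\mathfrak k)^H\supseteq(\mathfrak g/\mathfrak k)^K$.
Hence $\dim W\!K\le\dim W\!H$, and $L$ is closed in both versions.

Choose a $K$-invariant complement $\mathfrak m$ of $\mathfrak k$ in
$\mathfrak g$. For $g\in N\!K$ we get a \emph{chart} at $gx$,
\[
\kappa(\xi,u)=\exp(\xi)\,g\,\sigma(u),
\]
where $u\in V$ and $\xi$ lies in a small invariant open ball in
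$\mathfrak m$. Denote its image by $C$. In these coordinates $K$ acts by
$k(\xi,u)=(\operatorname{Ad}_k\xi,\,g^{-1}kg\,u)$. Thus $C^H$ is convex for
every $H\subseteq K$. Moreover
\begin{equation}\label{eq:orbit}
\kappa(\xi,u)\in G\sigma(v)\iff u\in Kv.
\end{equation}

\begin{definition}
A \emph{pair} for $f$ consists of a point $x\in M$ and a path $\gamma$ in
$M^{G_x}$ with $\gamma(0)\in Gx$ and $\gamma(1)=f(x)$. The pairs form a
$G$-subspace $P(f)$ of $M\times M^{[0,1]}$. Consider the equivalence relation
generated by the $G$-action and by those paths in $P(f)$ along which $G_x$
is constant. Its classes form the set $\calr(f)$. A fixed orbit $O=Gx$ has
the class $[O]$ of $(x,\mathrm{const})$. Let $\calr^{\pt}(f)$ consist of the
classes of the pairs with $\gamma(0)=x$ and $W\!G_x$ discrete.
\end{definition}

The pairs with $G_x=H$ form the pullback of the path fibration of $M^H$
along
\[
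M_H\times W\!H\to M^H\times M^H,\qquad (x,w)\mapsto(wx,f(x)).
\]
This space is locally path connected, so nearby pairs with the same isotropy
group are equivalent. For an orbit $O=Gx$ with $G_x=H$, let $R_O$ be the set
of components of the homotopy fiber of $W\!H\cdot x\to M^H$ over $f(x)$. As
$O$ runs through a stratum $S$, the sets $R_O$ form a covering space $R_S$ of
$S$. Its components are the classes over $S$. In particular a class over $S$
has a representative over every point of $S$. Every representative of a
class in $\calr^{\pt}(f)$ satisfies $\gamma(0)=x$.

A $G$-homotopy $f_t$ gives a continuous map $P(f_0)\to P(f_1)$, which appends
the track of $x$ to $\gamma$. This induces a bijection
$\calr(f_0)\to\calr(f_1)$ preserving $\calr^{\pt}$. We always identify classes
in this way along the homotopy under discussion.

We regard a class $\beta$ as a subset of $P(f)$ and describe its closure
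$\overline\beta$. Let $p=(x,\gamma)$ be a pair with $\gamma(0)=gx$, and take
the chart at $gx$. Let $v\in V$, and let $(\xi,u)$ be fixed by $K_v$ with
$u\in Kv$. The \emph{neighbor} $p(v;\xi,u)$ is the pair with base point
$\sigma(v)$ whose path runs straight from $\kappa(\xi,u)$ to $gx$, then
along $\gamma$, and then along $t\mapsto f(\sigma(tv))$. Its class does not
change if $\xi$ is replaced by $0$, or if $(v,u)$ is multiplied by a
positive number.

\begin{lemma}\label{lem:closure}\leavevmode
\begin{enumerate}
\item A pair $p$ lies in $\overline\beta$ if and only if $\beta$ contains a
neighbor of $p$.
\item The set $\overline\beta$ is a union of classes.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The pairs $p(tv;t\xi,tu)$, $0<t\le1$, lie in one class. After
reparametrizing their paths, they converge to $p$ as $t\to0$.

Conversely, let $(x',\gamma')$ be close to $p$. After translating by a small
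element of $G$ we have $x'=\sigma(v)$ and $\gamma'(0)=\kappa(\xi,u)$. The
point $(\xi,u)$ is fixed by $K_v$, and $u\in Kv$ by \eqref{eq:orbit}. The
path $\gamma'$ is uniformly close to a reparametrization of the path of
$p(v;\xi,u)$. Short geodesics give a homotopy between the two in $M^{K_v}$
relative to the endpoints.

(b) By (a), membership in $\overline\beta$ depends only on the homotopy class
of $\gamma$ in $M^{G_x}$ relative to its endpoints. It is also
$G$-invariant. Along a path of pairs with constant isotropy group $K$ it is
a closed condition, so we must show that it is open.

Suppose $p(v;0,u)\in\beta$. As in (a), a pair near $p$ with isotropy group
$K$ may be replaced by $p(a;\eta,a)$ with $a\in V^K$ and
$\eta\in\mathfrak m^K$. The pairs $p(a+tv;\eta,a+tu)$, $t>0$, lie in $\beta$,
because shrinking $a$ and $\eta$ to zero does not change the isotropy group
$K_v$. They converge to $p(a;\eta,a)$.
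\end{proof}

\begin{definition}
Write $\alpha\le\beta$ if $\alpha\subseteq\overline\beta$.
\end{definition}

By Lemma \ref{lem:closure} it suffices that $\alpha$ meet $\overline\beta$.
If $\alpha\le\beta$ and $\alpha\ne\beta$, then $\alpha$ lies over a stratum of
smaller dimension than $\beta$. So $\le$ is a partial order, and homotopies
preserve it. If $\alpha\le\beta\in\calr^{\pt}(f)$, then
$\alpha\in\calr^{\pt}(f)$, since the condition $\gamma(0)=x$ is closed and
the dimension of the Weyl group cannot go up in the limit.

\section{The stratified Lefschetz class}\label{sec:global}

Fix a finite $G$-$CW$-structure on $M$ with skeleta $M_n$, and suppose first
that $f$ is cellular. Let $e\subseteq Q$ be an open $n$-cell with
characteristic map $\Phi\colon G/H\times D^n\to M$. Put $c(v)=\Phi(1H,v)$ and
\[
V_e=\{v\in\inte D^n\mid \pi f(c(v))\in e\}.
\]
This set is open. For $v\in V_e$ there are unique $w(v)\in W\!H$ and
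$\psi(v)\in\inte D^n$ with $f(c(v))=w(v)\,c(\psi(v))$. The map
$\psi\colon V_e\to\inte D^n$ is proper, since $f(M_{n-1})\subseteq M_{n-1}$.
Label $v$ by the class of the pair
\[
\bigl(c(v),\ t\mapsto w(v)\,c((1-t)v+t\psi(v))\bigr).
\]
The label is locally constant. Let $V_{e,\beta}$ be the set of points with
label $\beta$. The \emph{incidence number} $\inc(f,e,\beta)$ is the degree of
the proper map $\psi\colon V_{e,\beta}\to\inte D^n$. For $n=0$ this means the
number of points of $V_{e,\beta}$. Since $\psi^{-1}(0)$ is compact, only
finitely many of these numbers are non-zero. They do not change under a
homotopy through cellular maps, by the invariance of the degree under proper
homotopy.

\begin{definition}\label{def:global}
The \emph{stratified Lefschetz class} of $f$ is
\[
\Lambda(f)=\sum_e(-1)^{\dim e}\sum_{\beta}\inc(f,e,\beta)\cdot\beta
\quad\in\zz[\calr(f)].
\]
Its coefficient at $\beta$ is written $\Lambda_\beta(f)$. If $f$ is not
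cellular, use a $G$-homotopy to a cellular map.
\end{definition}

Proposition \ref{pro:global} will show that the choices do not matter. For
trivial $G$ the incidence numbers are the diagonal entries of the chain map
on the universal covering, and $\Lambda(f)$ is the Reidemeister trace. For the
identity we get
\begin{equation}\label{eq:identity}
\Lambda(\id)=\sum_S\chi_c(S)\cdot[S],
\end{equation}
where $[S]$ is the class of the constant pairs over $S$, and $\chi_c$ is the
Euler characteristic with compact supports.

\section{The local stratified Lefschetz class}\label{sec:local}

We use Dold's fixed point index \cite{Dold} for a map from an open subset of
a Euclidean neighborhood retract into that retract. It is defined on compact
open subsets of the fixed set. It is additive, multiplicative, and invariant
under homotopies with compact fixed set. It does not change on restricting
to a smaller Euclidean neighborhood retract which contains the image
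(\emph{contraction}). For a self-map of a compact space the total index is
the Lefschetz number.

Since $\bar f(S)\subseteq\pi(M^H)$ for a stratum $S$ of type $H$, the map
$\bar f$ restricts to a map from an open subset of $S$ to $S$. Its fixed set
need not be compact, and we remedy this first.

Call a $G$-map \emph{taut} if, for every $H$, it maps a neighborhood of
$M^{>(H)}$ into $M^{>(H)}$. Call a homotopy taut if one neighborhood serves
at all times. Then the fixed orbits in each stratum stay in a compact subset
of that stratum. Every $G$-map preserves $M^{>(H)}$. So if $r$ maps a
neighborhood of $M^{>(H)}$ into $M^{>(H)}$, then so does $a_t\circ r\circ b_t$,
uniformly in $t$, for any $G$-homotopies $a_t$ and $b_t$.

An \emph{$\epsilon$-homotopy} is a $G$-homotopy which moves no point by
$\epsilon$ or more. By cocompactness, $G$-maps and $G$-homotopies are
uniformly continuous.

\begin{lemma}\label{lem:taut}\leavevmode
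\begin{enumerate}
\item There is a $G$-homotopy $h_t$ with $h_0=\id$ which preserves every
$G$-subcomplex $A$, such that $h_1^{-1}(A)$ is a neighborhood of $A$ for
every such $A$.
\item For every $\epsilon>0$ there is an $\epsilon$-homotopy $r_t$ from the
identity to a taut map.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $h_t$ be the identity on $M_0$. Given $h_t$ on $M_{n-1}$, define it on
an $n$-cell by
\[
h_t\Phi(y,v)=
\begin{cases}
\Phi(y,(1+t)v)&\text{if }(1+t)|v|\le1,\\
h_\tau\Phi(y,v/|v|)&\text{otherwise,}
\end{cases}
\]
where $\tau=\min\{t,\,2(1+t)|v|-2\}$. For $|v|\ge3/4$ we have
$h_1\Phi(y,v)=h_1\Phi(y,v/|v|)$. Both properties follow by induction on $n$.

(b) There are only finitely many sets $A=M^{>(H)}$, and each is a
subcomplex. So there is a $G$-deformation $d_t$ of $M$, stationary on $A$,
such that $d_1$ maps a neighborhood of $A$ into $A$. Let $\phi$ be an
invariant function to $[0,1]$ which is $1$ near $A$ and is supported very
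close to $A$. Then $x\mapsto d_{t\phi(x)}(x)$ has the same properties and is
as small as we wish. Compose these homotopies for all $A$.
\end{proof}

Let $\beta$ be a class over a stratum $S$ of type $H$. Put
\[
\Fix_\beta(f)=\{O\in Q\mid O\text{ is fixed and }[O]\le\beta\}.
\]
This is a closed subset of $\overline S$. It meets $S$ in the fixed orbits of
class $\beta$, and these are open and closed among the fixed orbits in $S$.
If $\beta\in\calr^{\pt}(f)$, it consists of pointwise fixed orbits.

\begin{lemma}\label{lem:stable}
For every open neighborhood $N$ of $\Fix_\beta(f)$ there is $\epsilon>0$ such
that $\Fix_\beta(f_1)\subseteq N$ for all $\epsilon$-homotopies $f_t$ with
$f_0=f$.
\end{lemma}

\begin{proof}
Otherwise the reversed tracks give pairs
$(x_n,\gamma_n)\in\overline\beta\subseteq P(f)$ with $\pi(x_n)\notin N$ and
$\operatorname{diam}\gamma_n\to0$. After translating and passing to a
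subsequence, $x_n\to x$. The orbit relation is closed, so $f(x)\in Gx$. The
pairs converge to $(x,\mathrm{const})$. Hence $\pi(x)\in\Fix_\beta(f)-N$, a
contradiction.
\end{proof}

\begin{definition}\label{def:local}
Let $U\subseteq Q$ be open with frontier $\partial U$ disjoint from
$\Fix_\beta(f)$. Choose $r_t$ as in Lemma \ref{lem:taut}(b), with $\epsilon$
sufficiently small. Let $i_\beta(f,U)$ be the index in $S$ of the map
$\overline{fr_1}$ on the compact set $\Fix_\beta(fr_1)\cap U\cap S$. If
$\partial U$ contains no fixed orbit, the \emph{local class} is
\[
\Lambda_{\loc}(f,U)=\sum_\beta i_\beta(f,U)\cdot\beta .
\]
If $\partial U$ contains no pointwise fixed orbit, let
$\Lambda^{\pt}_{\loc}(f,U)$ be the corresponding sum over $\calr^{\pt}(f)$. For
an isolated fixed orbit $O$, put
$\Lambda_{\loc}(f,O)=\Lambda_{\loc}(f,U)$ with $U$ a small neighborhood of $O$.
\end{definition}

For a second choice $r'_t$, the homotopies $fr_1r'_t$ and $fr_tr'_1$ are taut.
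By Lemma \ref{lem:stable} they have no fixed orbit of class $\beta$ on
$\partial U$. The square $fr_sr'_t$ shows that the identifications of classes
agree. Hence $i_\beta(f,U)$ is well defined. In each of the two sums one
$\epsilon$ serves for all $\beta$, by the compactness argument of Lemma
\ref{lem:stable}. So the sums are finite.

\begin{lemma}\label{lem:index}\leavevmode
\begin{enumerate}
\item If $\Fix_\beta(f_t)\cap\partial U=\emptyset$ for all $t$, then
$i_\beta(f_0,U)=i_\beta(f_1,U)$.
\item If $U_1,\dots,U_k$ are disjoint open subsets of $U$ whose union
contains $\Fix_\beta(f)\cap U$, then $i_\beta(f,U)=\sum_ji_\beta(f,U_j)$. In
particular $i_\beta(f,U)=0$ if $\Fix_\beta(f)\cap U=\emptyset$.
\item Suppose that every point of $\Fix_\beta(f)\cap U$ outside $S$ has a
neighborhood which $\bar f$ maps into $\pi(M^{>(H)})$. Then $i_\beta(f,U)$ is
the index in $S$ of $\bar f$ itself on $\Fix_\beta(f)\cap U\cap S$.
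\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{lem:stable} and the compactness of $[0,1]$, one small $r_t$
serves for all maps of the homotopy. The homotopy $f_tr_1$ is taut, so the
homotopy invariance of the index applies.

(b) This follows from Lemma \ref{lem:stable} and additivity.

(c) The set $\Fix_\beta(f)\cap U-S$ is compact. It has an open neighborhood
$N$ which $\overline{fr_t}$ maps into $\pi(M^{>(H)})$ for all $t$, provided
$r_t$ is small. So $fr_t$ has no fixed orbit in $N\cap S$. By Lemma
\ref{lem:stable}, its remaining fixed orbits of class $\beta$ in
$\overline U$ stay in a compact subset of $U\cap S$. Now apply homotopy
invariance to $fr_t$.
\end{proof}

\section{The proof of the stratified Lefschetz fixed point theorem}
\label{sec:proof}

\begin{proposition}\label{pro:global}
If $f$ is cellular, then $\Lambda(f)=\Lambda_{\loc}(f,Q)$.
\end{proposition}

\begin{proof}
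Take $h_t$ from Lemma \ref{lem:taut}(a). The maps $fh_t$ are cellular, so
neither side changes if we replace $f$ by $fh_1$. Now $f$ is taut, and for
every $n$ it maps a neighborhood of $M_n$ into $M_n$. By Lemma
\ref{lem:index}(c), $i_\beta(f,Q)$ is the index in $S$ of the fixed orbits of
class $\beta$.

Let $e\subseteq S$ be an open $n$-cell. The set $V_e$ is relatively compact
in $\inte D^n$, because a neighborhood of $M_{n-1}$ is mapped into $M_{n-1}$.
A neighborhood of $e$ is mapped into $\pi(M_n)$, in which $e$ is open. So the
fixed orbits in $e$ form a compact open subset of the fixed set in $S$. By
contraction their index may be computed in $e$. There the fixed orbits of
class $\beta$ are the fixed points of $\psi$ on $V_{e,\beta}$.

For $n=0$ their index is $\inc(f,e,\beta)$. For $n\ge1$, extend
$\psi|_{V_{e,\beta}}$ to a self-map of $S^n=\inte D^n\cup\{\infty\}$ by sending
everything else to $\infty$. This map has degree $\inc(f,e,\beta)$, so its
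Lefschetz number is $1+(-1)^n\inc(f,e,\beta)$. It is constant near $\infty$,
so $\infty$ has index $1$. The other fixed points therefore have total index
$(-1)^n\inc(f,e,\beta)$. Summing over $e$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:main}]
The class $\Lambda_{\loc}(f,Q)$ involves no cell structure. By Lemma
\ref{lem:index}(a) it is invariant under every $G$-homotopy. Hence Proposition
\ref{pro:global} shows that $\Lambda(f)$ is well defined, homotopy invariant,
and equal to $\Lambda_{\loc}(f,Q)$ for every $f$. The other two assertions
follow from Lemma \ref{lem:index}(b). The same argument, for
$\beta\in\calr^{\pt}(f)$ only, gives the pointwise version.
\end{proof}

We turn to the local term. Let $O=Gx\subseteq M^\circ$ be fixed, with
$f(x)=gx$ and $K=G_x$, and let $f$ be smooth near $O$. In the chart at $gx$
write $f(\sigma(v))=\kappa(\xi(v),u(v))$. Let $B\colon V\to V$ be the derivative
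of $u$ at $0$. It satisfies $Bk=\theta(k)B$, where $\theta(k)=g^{-1}kg$. We
consider two cases.

\begin{itemize}
\item[(H)] $B$ has no eigenvalue of modulus one. Let $V^+$ be the sum of the
generalized eigenspaces for the eigenvalues of modulus $>1$.
\item[(P)] $g=1$ and $\det(\id-B)\ne0$. Let $V^+$ be the sum of the
generalized eigenspaces for the real eigenvalues $>1$.
\end{itemize}

Let $V^-$ be the sum of the other generalized eigenspaces. Both subspaces
are $K$-invariant. In case (H) this holds because $B^nk=\theta^n(k)B^n$ and
$K$ is compact. Choose an invariant inner product making them orthogonal. In
case (H), replace $|v|^2$ on $V^\pm$ by $\sum_{n\ge0}|B^{\mp n}v|^2$. This
norm is still $K$-invariant, and now $B$ strictly expands $V^+$ and strictly
contracts $V^-$.

On the unit sphere $SV^+$ put $\omega_0(z)=Bz/|Bz|$ in case (H), and
$\omega_0=\id$ in case (P). Define a $G$-self-map of
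$\Sigma=G\times_KSV^+$ by $\omega[g',z]=[g'g,\omega_0(z)]$. For small
$\epsilon$, the embedding $\iota[g',z]=g'\sigma(\epsilon z)$ preserves
isotropy groups. Straight segments in the chart give a $G$-homotopy
$\iota\omega\simeq f\iota$. Together they induce a map
$j\colon\calr(\omega)\to\calr(f)$.

\begin{proposition}\label{pro:formula}
In case \textup{(H)} the orbit $O$ is an isolated fixed orbit, and
\[
\Lambda_{\loc}(f,O)=[O]-j_*\Lambda(\omega).
\]
In case \textup{(P)} it is isolated among the pointwise fixed orbits, and
$\Lambda^{\pt}_{\loc}(f,O)$ is the projection of $[O]-j_*\Lambda(\id_\Sigma)$ to
$\zz[\calr^{\pt}(f)]$.
\end{proposition}

\begin{proof}
In case (P), read ``pointwise fixed'' for ``fixed'' in the three deformations
below. They are defined on a small ball $|v|\le\epsilon$, take values in the
chart, and are extended to $G$-homotopies of $M$. None of them has a fixed
orbit on the sphere $|v|=\epsilon$, so Lemma \ref{lem:index}(a) applies. Let
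$v^+$ be the component of $v$ in $V^+$.

First use $\kappa(t\xi(v),\,(1-t)Bv+tu(v))$. For some $c>0$, the distance from
$Bv$ to $Kv$ in case (H), or to $v$ in case (P), is at least $c|v|$. Since
$u(v)-Bv=o(|v|)$, the only fixed orbit in a small ball is $O$. So $O$ is
isolated, and we may assume that $f(\sigma(v))=g\sigma(Bv)$.

Next deform $Bv$ linearly to $2|v^+|\,\omega_0(v^+/|v^+|)$. In case (H) all
these maps strictly increase the norm of a non-zero $V^+$-component and
strictly decrease that of a non-zero $V^-$-component. In case (P) they are
linear and do not have the eigenvalue $1$. Again $O$ is the only fixed orbit.

Finally take $h_t$ from Lemma \ref{lem:taut}(a) for the $K$-manifold $SV^+$.
Choose $\lambda\colon[0,\infty)\to[0,\infty)$ which vanishes near $0$, equals
$2s$ for $s\ge\epsilon/2$, and has exactly one positive fixed point $s_0$.
This fixed point has index $-1$. Deform $2s$ linearly to $\lambda(s)$, and
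$\omega_0$ to $\omega_0h_1$. A fixed orbit with $|v|=\epsilon$ would have
$v\in V^+$, and then the image of $v$ has norm $2\epsilon$. So there is none.
We arrive at
\[
f'(\sigma(v))=g\sigma\bigl(\lambda(|v^+|)\,\omega_0h_1(v^+/|v^+|)\bigr).
\]

Let $\omega'\simeq\omega$ be the taut self-map of $\Sigma$ defined by
$\omega_0h_1$. The fixed orbits of $f'$ in the tube are $O$ and the orbits of
the points $\sigma(s_0z)$ with $[1,z]$ in a fixed orbit of $\omega'$. The map
$\bar f'$ is constant near $O$, and $\omega'$ is taut. So Lemma
\ref{lem:index}(c) applies, and $O$ contributes $[O]$.

For the other fixed orbits, contract to $K\backslash V^+$. There $\bar f'$ is
the product of $\bar\omega'$ and $\lambda$, so the indices are the negatives
of those of $\omega'$. The classes correspond under $j$, because all paths
involved lie in the convex fixed sets of the chart. Proposition
\ref{pro:global} for $\Sigma$ finishes the proof.
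\end{proof}

\begin{remark}\label{rem:LR}
Let $G$ be discrete. Sending $(x,\gamma)$ to the $G$-map $G/G_x\to M$ given by
$x$ defines a homomorphism from $\zz[\calr^{\pt}(f)]$ to the group $U^G(M)$ of
\cite{LR}. The labels in $\calr^{\pt}(f)$ are those with $w(v)=1$. So
$\sum_{\beta\in\calr^{\pt}(f)}\inc(f,e,\beta)$ is the incidence number of
\cite[Section 1]{LR}. By the cellular formula in \cite[Section 5]{LR}, the
image of $\Lambda^{\pt}(f)$ is their class $\Lambda^G(f)$.

At a non-degenerate fixed point $x$ we are in case (P) with $B=T_xf$. The
image of the local class is induced from the element $[K/K]-\chi^K(SV^+)$ of
the Burnside ring of $K$. The character of this element at $H\subseteq K$ is
\[
1-\chi\bigl(S(V^+)^H\bigr)=(-1)^{\dim(V^+)^H}
=\operatorname{sign}\det\bigl(\id-B|_{V^H}\bigr).
\]
These characters determine the equivariant degree of $\id-T_xf$. Thus the
pointwise version of Theorem \ref{the:main} maps to the identity
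$\Lambda^G(f)=\Lambda^G_{\loc}(f)$ of \cite{LR}. Weber's Reidemeister classes
arise from ours by letting the base point of a pair move in all of $M^H$
instead of $M_H$.
\end{remark}

\section{Constructing equivariant maps with given fixed orbits}
\label{sec:construct}

This section proves Theorems \ref{the:converse} and \ref{the:wecken}. For the
pointwise versions, read ``pointwise fixed'' for ``fixed'' throughout and
consider only classes in $\calr^{\pt}(f)$. Where more has to change, we say so.

Let $S$ be a stratum of type $H$ and dimension $d$, with interior $S^\circ$,
and put $W=W\!H$. The $G$-maps $\pi^{-1}(S^\circ)\to M^\circ$ are the sections
of the bundle
\[
E=\bigl(M_H\cap\pi^{-1}(S^\circ)\bigr)\times_W(M^\circ)^H\longrightarrow S^\circ .
\]
Let $Z\subseteq E$ be the closed submanifold of points $[x,y]$ with $y\in Wx$.
In the pointwise version require $y=x$ instead. The fixed orbits are the
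points where the section meets $Z$.

In the pointwise version with $\dim W>0$, the codimension of $Z$ is
$d+\dim W>d$. A section transverse to $Z$ then misses it. In all other cases
$Z$ has codimension $d$ and its normal bundle is the pullback of $TS$. A
transverse intersection point then has a sign, which is its fixed point
index. Moreover $(E,Z)$ is locally trivial as a pair, because compactly
supported isotopies of $S^\circ$ lift to $W$-isotopies of $M^H$. The next
lemma refers to these cases.

\begin{lemma}\label{lem:cancel}
Let $d=1$ or $d\ge3$, and let $D\subseteq S^\circ$ be a closed $d$-disk. Let $s$
be a section over $D$ which is transverse to $Z$ and misses $Z$ over
$\partial D$. Suppose that in each sheet of $R_S$ over $D$ the signs of the
intersection points add up to zero. Then $s$ is homotopic relative to
$\partial D$ to a section which misses $Z$.
\end{lemma}

\begin{proof}
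Trivialize $(E,Z)$ over $D$. Then $s$ is a map
$(D,\partial D)\to(F,F-A)$. Here $F$ is a component of the fiber and $A$ is
its intersection with $Z$, a closed submanifold of codimension $d$. An
orientation of $D$ co-orients $A$. Lift $s$ to the universal covering
$\widetilde F$, and let $\widetilde A$ be the preimage of $A$. The components
of $\widetilde A$ are the components of the homotopy fiber of $A\to F$, that
is, the sheets under consideration.

By the Thom isomorphism, $H_d(\widetilde F,\widetilde F-\widetilde A)$ is free
abelian on these components. The coordinates of the class of $s$ are the
sums of signs, so this class is zero. If $d\ge3$, then by general position
the pair is $(d-1)$-connected and $\widetilde F-\widetilde A$ is simply
connected. The relative Hurewicz theorem gives the required homotopy. If
$d=1$, the boundary of the class vanishes in
$H_0(\widetilde F-\widetilde A)$. So the endpoints are joined by a path in
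$\widetilde F-\widetilde A$. This path is homotopic to the lift of $s$, since
$\widetilde F$ is simply connected.
\end{proof}

We record what happens over a zero-dimensional stratum $O=Gx$, with $W$
discrete in the pointwise version. The set $Wx$ is a union of components of
$M^H$. So there is no class over $O$ unless $O$ is fixed. If $O$ is fixed,
there is exactly one, and it is minimal in the partial order. By Lemma
\ref{lem:index}(c),
\begin{equation}\label{eq:zero}
\Lambda_{[O]}(f)=1.
\end{equation}

\begin{lemma}\label{lem:one}
If $\Lambda(f)=0$, then $f$ is $G$-homotopic to a map without fixed orbits in
the strata of $L$ of dimension at most one.
\end{lemma}

\begin{proof}
Push the image of $f$ into $M^\circ$ along a collar. By \eqref{eq:zero} there is
no fixed orbit in a zero-dimensional stratum of $L$. Let $S\subseteq L$ be
one-dimensional. Its fixed orbits form a compact subset of $S^\circ$, and by
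Lemma \ref{lem:index}(c) each class has index zero.

If $S$ is an interval, then $R_S$ is a trivial covering. Make the section
transverse to $Z$ and apply Lemma \ref{lem:cancel} to a compact interval
containing all intersection points in its interior.

If $S$ is a circle, it is open and closed in $\pi(M^H)$. So either
$\bar f(S)\cap S=\emptyset$, and there is nothing to do, or $\bar f$ maps $S$ to
itself with some degree $m$. Deform $\bar f|_S$ to $z\mapsto z^m$ if $m\ne1$,
and to a non-trivial rotation if $m=1$. This homotopy lifts to the principal
$W$-bundle over $S$. Now all fixed orbits in $S$ have the same non-zero
index. As each class has index zero, no class contains a fixed orbit.

These homotopies, for the various $S$, fit together and extend to $M$.
\end{proof}

The following proposition is the main step.

\begin{proposition}\label{pro:construct}
Let $O_1,\dots,O_k\subseteq M^\circ$ be fixed orbits of $f$, with classes
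$\alpha_1,\dots,\alpha_k$. Suppose that $f$ has no other fixed orbit in $L$, and
that one of the following holds:
\begin{itemize}
\item[\textup{(i)}] the $O_i$ are isolated and
$\Lambda(f)=\sum_i\Lambda_{\loc}(f,O_i)$;
\item[\textup{(ii)}] the classes $\alpha_i$ cover.
\end{itemize}
Then $f$ is $G$-homotopic to a map whose fixed orbits are exactly the $O_i$,
with classes $\alpha_i$. In case \textup{(i)} the homotopy is stationary near
the $O_i$.
\end{proposition}

\begin{proof}
A small push along a thin collar moves the image of $f$ into $M^\circ$. It
changes nothing near the $O_i$ and, by compactness, creates no fixed orbit in
$L$. All later homotopies take values in $M^\circ$.

Choose $x_i\in O_i$, a slice $\sigma_i\colon V_i\to M^\circ$ at $x_i$, and the
chart $C_i$ at $f(x_i)$. Let $D_i\subseteq V_i$ be the closed ball of radius
$\epsilon$, and put $T_i=\pi\sigma_i(D_i)$. Take $\epsilon$ so small that the
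$T_i$ are disjoint and $f\sigma_i(D_i)\subseteq C_i$. In case (i) require also
that $O_i$ be the only fixed orbit in $T_i$. Put
\[
Q'=Q-\bigcup_i\inte T_i .
\]
The set $\partial T_i$ meets each stratum in a smooth hypersurface, because
scaling in the slice preserves orbit types.

In case (i), call a $G$-homotopy \emph{admissible} if it is stationary over the
$T_i$. In case (ii), call it admissible if it maps $\sigma_i(D_i)$ into $C_i$
at all times. After an admissible homotopy, every fixed orbit in $T_i$ has
the class of a neighbor of $(x_i,\mathrm{const})$, since the fixed sets in
$C_i$ are convex. By Lemma \ref{lem:closure} this class is $\ge\alpha_i$.

We shall remove all fixed orbits from $Q'$ by admissible homotopies. There are
none in $Q'\cap L$. We treat the other strata in order of increasing
dimension. Let $S$ be the next one, and let $s$ be the section of $E$ given
by the current map, which we still call $f$. There are no fixed orbits in
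$Q'\cap(\overline S-S)$ or in $\pi(\partial M)$. So those in $Q'\cap S$ form a
compact subset of $S^\circ$.

It suffices to deform $s$ admissibly with compact support in $S^\circ$. Indeed,
such a homotopy extends to a $G$-homotopy $f_t$ of $M$ which is stationary
over $L$ and the earlier strata. Replace it by $f_{t\phi(x)}(x)$, where $\phi$
is an invariant function to $[0,1]$ equal to $1$ over the support. In case
(i) let $\phi$ vanish over the $T_i$. In case (ii) let it vanish on the
compact set of points of $\sigma_i(D_i)$ whose track leaves $C_i$, for every
$i$. These sets do not meet the preimage of the support. The resulting
homotopy is admissible.

\smallskip\noindent\emph{Step 1: counting.}
By a small admissible homotopy, make $s$ transverse to $Z$ over $Q'\cap S$ and
disjoint from $Z$ over each $S\cap\partial T_i$. In the pointwise version with
$\dim W>0$ this finishes the stratum. Otherwise $d\ge3$, and there are finitely
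many intersection points in $Q'\cap S$. For a class $\beta$ over $S$, let
$n_\beta$ be the sum of the signs of those of class $\beta$.

In case (i), Theorem \ref{the:main} and Lemma \ref{lem:index}(b),(c) give
\[
\Lambda_\beta(f)=\sum_i i_\beta(f,\inte T_i)+n_\beta .
\]
Admissible homotopies do not change the terms $i_\beta(f,\inte T_i)$. So
$n_\beta=0$ by hypothesis.

In case (ii), suppose that $\beta\not\ge\alpha_i$ for all $i$. Then
$\Fix_\beta(f)$ misses the $T_i$, since the fixed orbits in $T_i$ have classes
$\ge\alpha_i$. Hence $\Fix_\beta(f)\subseteq Q'\cap S$, and Lemma
\ref{lem:index}(c) gives $n_\beta=\Lambda_\beta(f)$. This is zero, because the
$\alpha_i$ cover.

\smallskip\noindent\emph{Step 2: adjusting the count in case \textup{(ii)}.}
Let $\beta\ge\alpha_i$ lie over $S$. We show how to change $n_\beta$ by $\pm1$,
with either sign, leaving the other counts unchanged.

Put $K=G_{x_i}$. By Lemma \ref{lem:closure}, $\beta$ contains a neighbor
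$p(v;0,u)$ of $p=(x_i,\mathrm{const})$. We may assume $v\ne0$. For if $v=0$,
then $O_i\in S$, so $V_i^K\ne0$, and we can move along $V_i^K$. After scaling,
$|v|=\epsilon$. Take $H=K_v$ and put
\[
q=\pi\sigma_i(v)\in S\cap\partial T_i,\qquad a=\kappa(0,u)\in C_i^H .
\]
A local section of the principal bundle with values in the slice trivializes
$E$ near $q$. In this trivialization $(q,a)\in Z$ and $s(q)\in C_i^H$. The
following changes are made very close to $q$ and have values in $C_i^H$.
They are therefore admissible.

Choose fiber coordinates near $(q,a)$ in which $E$ is
$D\times\rr^d\times\rr^l$ and $Z$ is $D\times\{0\}\times\rr^l$, where $D$ is a
small disk around $q$. The set $C_i^H$ is convex, and $Z$ has codimension
$d\ge3$ in it. So a path in $C_i^H$ which misses $Z$ leads from $s(q)$ into
this coordinate neighborhood. Drag $s$ along the path on a very small
neighborhood of $q$. This creates no intersection with $Z$, and we may
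arrange that $s$ is now constant near $q$ in the chosen coordinates.

Inside a still smaller disk, change the $\rr^d$-component of $s$ from a
non-zero constant to a function with exactly two zeros, transverse and of
opposite signs. Put one on each side of the hypersurface
$S\cap\partial T_i$. We are free to choose which of them lies in $Q'$. Both
have class $\beta$, by the convexity of $C_i^H$. Thus $n_\beta$ changes by the
chosen sign. After finitely many such moves, $n_\beta=0$ for every $\beta$ over
$S$.

\smallskip\noindent\emph{Step 3: cancellation.}
The intersection points in $Q'\cap S$ now split into pairs with equal class
and opposite signs. The two points of a pair are joined by a path in the
covering space $R_S$. Its projection can be moved into $S^\circ$, off those
$O_i$ which lie in $S$, and then radially out of the $T_i$. Since $d\ge3$, we
can make it an embedded arc which avoids the other intersection points. Apply
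Lemma \ref{lem:cancel} to a thin disk around the arc. This removes the pair
and changes nothing over the $T_i$. Repeating this clears $Q'\cap S$ and
completes the induction.

\smallskip\noindent\emph{Step 4: coning off.}
Now $f$ has no fixed orbit in $Q'$, and case (i) is proved. In case (ii) write
$f\sigma_i(v)=\kappa(\xi(v),u(v))$ for $|v|=\epsilon$. Redefine $f$ on
$\sigma_i(D_i)$ by
\[
\sigma_i(tv)\mapsto\kappa(t\xi(v),\,tu(v)),\qquad 0\le t\le1,
\]
and extend equivariantly. If $V_i=0$ there is nothing to change. The
straight-line homotopy in $C_i$ from the old map to the new one is
$G_{x_i}$-equivariant and is stationary on the boundary sphere.

By \eqref{eq:orbit}, the orbit of $\sigma_i(tv)$ with $t>0$ is fixed if and only
if the orbit of $\sigma_i(v)$ is. The same holds in the pointwise version,
where $g=1$ and the condition reads $\xi(v)=0$, $u(v)=v$. There are no fixed
orbits on $\partial T_i$. So $O_i$ is the only fixed orbit in $T_i$. Its class
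is $\alpha_i$, by the convexity of $C_i^{G_{x_i}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:converse}]
In both parts the condition is necessary by Theorem \ref{the:main}. For
sufficiency in (a), Lemma \ref{lem:one} removes the fixed orbits from $L$.
Then apply Proposition \ref{pro:construct} with $k=0$.

In (b), $L$ consists of zero-dimensional strata. Let $O\in L$ be fixed. By
\eqref{eq:zero}, the class $[O]$ occurs in some $\Lambda_{\loc}(f,O_i)$, so
$[O_i]\le[O]$. Since $[O]$ is minimal, $O=O_i$. Hence Proposition
\ref{pro:construct}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:wecken}]
Let $f'$ be $G$-homotopic to $f$, and let $\beta$ be essential. Then
$\Fix_\beta(f')\ne\emptyset$ by Theorem \ref{the:main} and Lemma
\ref{lem:index}(b). So the classes of the fixed orbits of $f'$ cover. This
proves necessity in (a), and shows that $f'$ has at least $N(f)$ fixed orbits.

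Conversely, let a configuration cover and be realized over $L$. For
$O_i\notin L$ choose a pair $(x_i,\gamma_i)\in\alpha_i$ with $x_i\in O_i$. Move
$f(x_i)$ backwards along $\gamma_i$, which defines a $G$-homotopy on $O_i$.
Extend these homotopies, together with the given one over $L$, to $M$. The
resulting map satisfies hypothesis (ii) of Proposition \ref{pro:construct}.
This proves (a).

In (b), $L$ consists of zero-dimensional strata. The class of a fixed orbit
in $L$ is essential and minimal, so it belongs to every covering
configuration. No other class lies over $L$. Thus $f$ itself realizes every
covering configuration over $L$, and (a) applies. Finally, every finite set
of classes underlies a configuration. Indeed, a zero-dimensional stratum
carries at most one class, and every other stratum contains infinitely many
interior orbits. Take a covering set of size $N(f)$.
\end{proof}

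\begin{remark}
Since the orbit types can be prescribed, Theorem \ref{the:wecken}(b) also
solves weighted problems. For example, let $G$ be finite and suppose that no
stratum has dimension one or two. Then the least number of fixed
\emph{points} in the $G$-homotopy class of $f$ is the minimum of
$\sum_{\alpha\in T}|G/H_\alpha|$ over the covering sets
$T\subseteq\calr^{\pt}(f)$, where $H_\alpha$ is the isotropy type of $\alpha$.
\end{remark}

\section{Walls and one-dimensional strata}\label{sec:examples}

The first example shows what the stratified class sees beyond the classes of
\cite{LR} and \cite{Weber1}. The phenomenon it exhibits for the identity map
was found by Ferrario \cite{Ferrario2}.

\begin{example}\label{exa:walls}
Let $G$ be the symmetric group on three letters, $V$ its two-dimensional
irreducible representation, and $H$ a subgroup of order two. In the
$7$-sphere $S(V\oplus\rr^6)$ the $G$-fixed set $S^5$ cuts the $H$-fixed set
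$S^6$ into two open disks. They give different strata, since $W\!H$ is
trivial. Let $H$ act on $S^3\times S^4$ by a reflection of the second factor.
Form the equivariant connected sum $M$ of the $7$-sphere with
$G\times_H(S^3\times S^4)$ along the orbit of a point in one of the disks.

The fixed sets of the subgroups of $G$ are copies of $S^5$, of
$S^3\times S^3$, and $M$ itself. All are connected and simply connected with
Euler characteristic zero. Hence the classes of L\"uck--Rosenberg and of Weber
vanish for $\id_M$, and so do the Nielsen numbers of all the maps $\id_{M^K}$.

The strata are $S_0=S^5$, an open $6$-disk $S_+$, a punctured copy $S_-$ of
$S^3\times S^3$, and the free stratum. Their compactly supported Euler
characteristics are $0$, $1$, $-1$ and $0$. By \eqref{eq:identity},
\[
\Lambda(\id_M)=\Lambda^{\pt}(\id_M)=[S_+]-[S_-]\ne0 .
\]
So every $G$-map which is $G$-homotopic to the identity has a fixed point. The
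inessential class $[S_0]$ lies below both $[S_+]$ and $[S_-]$. By Theorem
\ref{the:wecken}, the identity is $G$-homotopic to a map with exactly one fixed
point, which may be placed anywhere in $M^G$.
\end{example}

The second example shows that one-dimensional strata must be excluded in
Theorem \ref{the:wecken}(b), although they are allowed in Theorem
\ref{the:converse}(a). We use the pointwise version.

\begin{example}\label{exa:one}
Let $G=\zz/2\times\zz/2$. Let $\chi_1,\chi_2$ be distinct non-trivial real
characters with kernels $H_1,H_2$, and put $V=\chi_1^3\oplus\chi_2^3$. Start
with $S^1\times DV$, where $G$ acts trivially on $S^1$. For $i=1,2$, form the
equivariant boundary connected sum with
$G\times_{H_i}(S^2\times D(\rr^2\oplus\rr_-^3))$ along an orbit of type $H_i$.
Here $\rr_-$ is the sign representation of $H_i$. The resulting manifold $M$
has four strata: the circle $M^G$, strata $S_1,S_2$ of types $H_1,H_2$ and
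dimension four, and the free stratum of dimension seven.

There is a $G$-deformation retraction $\rho$ of $M$ onto a $G$-$CW$-complex $X$.
It consists of the circle, the spheres $G/H_i\times S^2$, and arcs
$G/H_i\times[0,1]$ joining these spheres to the circle. Let $t$ generate
$\pi_1(X^{H_i})\cong\zz$. Let $\varphi\colon X\to X$ be the identity on the
$1$-skeleton, and let it multiply the class of the sphere
$1H_i\times S^2$ in $\pi_2(X^{H_i})$ by $1+t^2$. Put $f=\varphi\rho$.

Collapsing the arcs and spheres gives an invariant map
$\vartheta\colon M\to S^1$. Choose an invariant homotopy
$\vartheta f\simeq\vartheta$ which is stationary on the $1$-skeleton of $X$. For
a pair $(x,\gamma)$ with $\gamma(0)=x$, the path $\vartheta\gamma$ followed by
this homotopy is a loop. Call its degree the \emph{level} of the pair. The
level is continuous and $G$-invariant. So it is constant on classes, and
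comparable classes have equal levels. Since
$\pi_1(M^G)\cong\pi_1(M^{H_i})\cong\zz$, there is exactly one class $\alpha_n$ of
level $n$ over the circle and exactly one class $\beta_{i,n}$ over $S_i$. We
have $\alpha_n\le\beta_{i,n}$.

As $f$ factors through $X$, the contraction property lets us carry out the
computation of Proposition \ref{pro:global} on the cells of $X$. The $0$-cells
and $1$-cells cancel. With a suitable orientation of the circle, the
$2$-cells give
\[
\Lambda^{\pt}(f)=\beta_{1,0}+\beta_{1,2}+\beta_{2,0}+\beta_{2,2}.
\]
The set $\{\alpha_0,\alpha_2\}$ covers and two levels occur, so $N(f)=2$.

A class which does not lie over the circle is below at most one essential
class. So a map $G$-homotopic to $f$ with at most two orbits of fixed points
would have fixed points of levels $0$ and $2$ on the circle. Its restriction
to the circle has degree one. For a suitable lift $\tilde f\colon\rr\to\rr$, the
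level of a fixed point $y$ is $\tilde f(y)-y$. By the intermediate value
theorem there is a further fixed point of level $1$. Hence every map
$G$-homotopic to $f$ has at least three orbits of fixed points.
\end{example}

\begin{thebibliography}{99}

\bibitem{Bart} P. Bart{\l}omiejczyk, \emph{A Hopf type theorem for equivariant
local maps}, Colloq. Math. 147 (2017), 315--324.

\bibitem{Dold} A. Dold, \emph{Fixed point index and fixed point theorem for
Euclidean neighborhood retracts}, Topology 4 (1965), 1--8.

\bibitem{Dzedzej} Z. Dzedzej, \emph{Fixed orbit index for equivariant maps},
Nonlinear Anal. 47 (2001).

\bibitem{FH} E. Fadell and S. Husseini, \emph{Fixed point theory for
non-simply connected manifolds}, Topology 20 (1981), 53--92.

\bibitem{FW} E. Fadell and P. Wong, \emph{On deforming $G$-maps to be fixed
point free}, Pacific J. Math. 132 (1988), 277--281.

\bibitem{Ferrario1} D. L. Ferrario, \emph{A fixed point index for equivariant
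maps}, Topol. Methods Nonlinear Anal. 13 (1999), 313--340.

\bibitem{Ferrario2} D. L. Ferrario, \emph{Equivariant deformations of
manifolds and real representations}, Pacific J. Math. 196 (2000), 353--368.

\bibitem{Illman} S. Illman, \emph{Existence and uniqueness of equivariant
triangulations of smooth proper $G$-manifolds with some applications to
equivariant Whitehead torsion}, J. Reine Angew. Math. 524 (2000), 129--183.

\bibitem{Jiang} B. Jiang, \emph{Fixed points and braids II}, Math. Ann. 272
(1985), 249--256.

\bibitem{KW} J. R. Klein and B. Williams, \emph{Homotopical intersection
theory II: equivariance}, Math. Z. 264 (2010), 849--880.

\bibitem{Kucuk} B. K\"u\c{c}\"uk, \emph{On the Klein and Williams conjecture for
the equivariant fixed point problem}, arXiv:2505.04777.

\bibitem{LL} E. Laitinen and W. L\"uck, \emph{Equivariant Lefschetz classes},
Osaka J. Math. 26 (1989), 491--525.

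\bibitem{LR} W. L\"uck and J. Rosenberg, \emph{The equivariant Lefschetz fixed
point theorem for proper cocompact $G$-manifolds}, in: High-dimensional
manifold topology, World Scientific, 2003; arXiv:math/0208162.

\bibitem{Palais} R. S. Palais, \emph{On the existence of slices for actions of
non-compact Lie groups}, Ann. of Math. 73 (1961), 295--323.

\bibitem{Ponto} K. Ponto, \emph{Equivariant fixed point theory},
arXiv:0910.1274.

\bibitem{Schirmer} H. Schirmer, \emph{A relative Nielsen number}, Pacific J.
Math. 122 (1986), 459--473.

\bibitem{Weber1} J. Weber, \emph{The universal functorial equivariant
Lefschetz invariant}, arXiv:math/0606563.

\bibitem{Weber2} J. Weber, \emph{Equivariant Nielsen invariants for discrete
groups}, Pacific J. Math. 231 (2007); arXiv:math/0606561.

\bibitem{Wecken} F. Wecken, \emph{Fixpunktklassen I--III}, Math. Ann. 117
(1941) and 118 (1942).

\bibitem{Wong} P. Wong, \emph{Equivariant Nielsen numbers}, Pacific J. Math.
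159 (1993), 153--175.

\bibitem{Wruck} P. Wruck, \emph{Axiomatic description of Lefschetz type
equivariant homotopy invariants}, arXiv:1301.7308.

\bibitem{Zhao} X. Zhao, \emph{Estimation of the number of fixed points on the
complement}, Topology Appl. 37 (1990), 257--265.

\end{thebibliography}

\end{document}
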